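\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\title{\bf Thermodynamic Topology of 4D Charged AdS Black Holes with $F^{\alpha\beta}F^{\gamma\lambda}R_{\alpha\gamma\beta\lambda}$ Coupling Beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charged anti-de Sitter black holes with the interaction $\epsilon F^{\alpha\beta}F^{\gamma\lambda}R_{\alpha\gamma\beta\lambda}$ were recently assigned to the topological class $W^{1+}$, at first order in $\epsilon$ and for sample parameters. We study the full field equations and prove that black holes exist for every positive coupling, every nonzero charge and every positive pressure. In an explicit finite range of couplings they have the endpoint behavior and the topological number of $W^{1+}$. In a smaller explicit range they are unique at given entropy, obey the first law, and show three branches at low pressure. The class is lost at strong coupling. Once $\epsilon\ge3Q^2/16$, the family has a positive minimum temperature at every pressure, and its topological number drops from $1$ at high temperature to $0$ at low temperature.
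\end{abstract}

%--------------------------------------------------------------------------
\section{Introduction}\label{intro}

A black hole horizon carries an entropy and a temperature \cite{Bek,Haw}, and in anti-de Sitter (AdS) space it can be in stable equilibrium with a heat bath \cite{HP}. At fixed charge, the Reissner--Nordstr\"om--AdS (RN-AdS) black hole has a small/large transition of van der Waals type \cite{CEJM,KM}. One would like to know how much of this structure survives when the Maxwell field couples directly to curvature. Such couplings were proposed by Prasanna \cite{Pra} and are generated by vacuum polarization \cite{DH}. Earlier work relevant to their black holes follows three lines:
\begin{itemize}
\item \textbf{Special combinations of couplings.} When Riemann, Ricci and scalar curvature terms are tuned against each other, the equations simplify and can be studied at finite coupling \cite{Hor,BBL,CDT}. The pure Riemann coupling is not among these cases.
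\item \textbf{Perturbation theory.} The thermodynamics of general higher-derivative Einstein--Maxwell theories has been computed to low orders in the couplings \cite{HMLP,MPL}.
\item \textbf{Extremal horizons.} Cano and Murcia found a minimum charge for extremal horizons in a different, duality-invariant, non-minimal theory \cite{CM}. Horowitz, Kolanowski and Santos showed that near-horizon modes with exponent below $1/2$ change the low-temperature thermodynamics of AdS black holes \cite{HKS}.
\end{itemize}

The topological approach of Wei, Liu and Mann \cite{WLM1,WLM2} counts the black holes at a given temperature with signs, producing an integer $W$. It sorts families by the limits of the inverse temperature $\beta$ at their two ends. RN-AdS belongs to the class $W^{1+}$, in which $\beta\to\infty$ at the small end, $\beta\to0$ at the large end, and $W=+1$. Families with no cold states were added to the scheme in \cite{WLWM}; see \cite{Rev} for a review.

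Sadeghi and Rahmani \cite{SR} applied this method to the pure Riemann coupling. They solved the field equations to first order in $\epsilon$. For $\epsilon=0.001$ and two values of the charge they found three branches and the class $W^{1+}$, and they asked whether strong coupling can change the class. To our knowledge this question has stayed open, as has the existence of the black holes beyond perturbation theory.

In this work we address both questions for $\epsilon>0$. In the notation of \cite{SR}, recalled in Eq.~\eqref{action}, the problem depends on two numbers,
\begin{equation}\label{qp}
q^2=\frac{\kappa\alpha^2Q^2}{16\epsilon},\qquad p=\frac{32\pi P\epsilon}{\alpha}.
\end{equation}
An extremal horizon exists exactly when $q>1/2$. Let $S_0$ be its entropy, and put $S_0=0$ when $q\le1/2$. We consider all static, spherically symmetric, electric AdS black holes with Wald entropy $S\ge S_0$. For $\epsilon=0$ this restriction selects the outer horizons of RN-AdS. We prove the following.
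\begin{enumerate}
\item For all $p,q>0$ and every $S>S_0$, the full equations have such a black hole. The temperature tends to infinity with $S$, and $W=+1$ at high temperature.
\item Suppose that
\begin{equation}\tag{I}\label{I}
\frac1q\le\frac{3-p^2}{(2+p)^{3/2}}.
\end{equation}
Then $T\to0$ as $S\to S_0$, and $W=+1$ at every temperature.
\item Suppose that $p<1$ and that the stronger condition
\begin{equation}\tag{II}\label{II}
\frac1q\le\frac{2(3-10p-9p^2)}{(5+3p)^{3/2}(1-p)^{1/2}}
\end{equation}
holds. Then the black hole of each entropy $S>S_0$ is unique and $dM=T\,dS$. If also $pq^2\le1/24$, at least three black holes exist in an explicit temperature window. Both examples of \cite{SR} satisfy these conditions.
\item Suppose that
\begin{equation}\tag{III}\label{III}
q^2\le\tfrac13 .
\end{equation}
Then, at every pressure, the family has a minimum temperature $T_{\min}>0$. Below it $W=0$, so the class is not $W^{1+}$.
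\end{enumerate}

%--------------------------------------------------------------------------
\section{$F^{\alpha\beta}F^{\gamma\lambda}R_{\alpha\gamma\beta\lambda}$-Coupled AdS Black Hole and Non-perturbative Solutions}\label{sec2}

The action is
\begin{equation}\label{action}
I=\int d^4x\sqrt{-g}\Big[\frac1\kappa(R-2\Lambda)-\frac\alpha4F_{\mu\nu}F^{\mu\nu}+\epsilon F^{\alpha\beta}F^{\gamma\lambda}R_{\alpha\gamma\beta\lambda}\Big],
\end{equation}
with $\kappa,\alpha,\epsilon>0$ and $\Lambda=-8\pi P<0$. We measure lengths in units of $2\sqrt{\epsilon/\alpha}$, so that $\Lambda=-p$, and we write $a=1+p$. Our existence proof is a shooting argument, a method familiar from Einstein--Yang--Mills theory \cite{SWY,BFM}.

\subsection{Reduced field equations}

We leave the area radius free and take
\begin{equation}
ds^2=-U\,dt^2+\frac{N^2dx^2}{U}+r^2d\Omega^2,\qquad \mathbf A=h\,dt,\qquad E=-\frac{\sqrt{\kappa\alpha}\,h'}{2N},
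\end{equation}
where all functions depend on $x$ and a prime is $d/dx$. The $(t,x)$ plane has scalar curvature $R_2=-N^{-1}(U'/N)'$, and the interaction equals $\frac12\epsilon R_2F_{\mu\nu}F^{\mu\nu}$. Up to a constant factor and a total derivative, the Lagrangian is
\[
N\big[r^2(1-E^2)R_2+2Ur'^2/N^2+2+2pr^2+2r^2E^2\big].
\]
The Maxwell equation integrates to
\begin{equation}
r^2E\sigma=q,\qquad \sigma\equiv1-\tfrac12R_2 .
\end{equation}
The constant $q$ is related by Eq.~\eqref{qp} to the conserved charge $Q$ of \cite{SR}, and we take it positive.

By a \emph{black hole} we mean a solution with a smooth nondegenerate horizon at $x=0$ and $U>0$ outside it, along which $r\to\infty$, $rE\to0$, and $U/r^2$ has a positive limit. The function $\sigma$ cannot vanish. It cannot be negative either, since that would give $U''<-2$ everywhere in the gauge $N=1$. Hence $E>0$.

At fixed charge we add the total derivative $-4qNE$ and treat $E$ as an independent field. Define
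\begin{equation}
z=r^2E^2,\qquad \Phi=r^2-z,\qquad V(r,\Phi)=2+2pr^2+2z-4qE .
\end{equation}
The Lagrangian becomes $(\Phi'U'+2Ur'^2)/N+NV$. Varying it and then setting $N=1$ gives
\begin{equation}\label{eom}
\Phi''=2r'^2,\qquad U''=V_\Phi,\qquad (Ur')'=J,\qquad \Phi'U'+2Ur'^2=V,
\end{equation}
where $J=V_r/4$. The subscripts $r$ and $\Phi$ denote partial derivatives. With $\mu=\sigma(1+E^2)$,
\begin{equation}\label{der}
\begin{aligned}
V_\Phi&=2(\sigma-1), & J&=r\big[a-\sigma(1-E^2)\big],\\
J_\Phi&=-\frac{r\mu}{2z}, & J_r&=a+\sigma(1-E^2)(2+E^{-2}).
\end{aligned}
\end{equation}
Because $\Phi$ multiplies $R_2$, the Wald entropy \cite{Wald} is
\begin{equation}
S=\pi\Phi_h=\pi r_h^2(1-E_h^2),
\end{equation}
where the subscript $h$ marks horizon values.

Wherever $r'>0$, let a dot denote $d/dr$, and put $f=Ur'^2$ and $n=r\dot z/(2z)$. Equations \eqref{eom} imply
\begin{gather}
z''=2rr'',\qquad r'^2\ddot z=\dot\Phi\,r'',\label{id1}\\
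(U^2r'')'=Ur'\big[3+p-\mu(2-n)\big],\label{id2}\\
f(\ddot z-2)=2Y-J\dot z,\qquad Y\equiv rJ-\tfrac12V=\Phi-1+q(3E-1/E),\label{id3}\\
K'=2pr^2+2z,\qquad K\equiv\Phi U'+Uz' .\label{id4}
\end{gather}
Equation \eqref{id1} restates the first field equation, and \eqref{id2} is the derivative of the third. For \eqref{id3}, multiply $Ur''=J-U'r'$ by $\dot\Phi=2r-\dot z$ and use the fourth. For \eqref{id4}, which does not need $r'>0$, write $K=\Phi U'+2Urr'-U\Phi'$ and use $(U\Phi')'=V$.

\subsection{Horizon data}\label{data}

For fixed $\Phi>0$ the function $V$ is strictly convex in $r$, with its minimum at $J=0$. Parametrize the curve of minima by $\eta=E^2\in(0,1)$. On it,
\begin{equation}\label{valley}
\sigma=\frac{a}{1-\eta},\qquad \Phi=\frac{q(1-\eta)^2}{a\sqrt\eta},\qquad V=2\big[1-q\psi(\eta)\big],
\end{equation}
where
\[
\psi(\eta)=\frac{\eta^2+(1+3p)\eta-p}{a\sqrt\eta}.
\]
As $\eta$ grows, $\Phi$ decreases from $\infty$ to $0$ and $\psi$ increases from $-\infty$ to $2$. An extremal throat AdS$_2\times S^2$ requires $V=J=0$, and $J>0$ whenever $E\ge1$. Such a throat therefore exists if and only if $q>1/2$, and it is fixed by
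\begin{equation}
\psi(\eta_0)=1/q .
\end{equation}
We call it the \emph{extremal point} and mark its values by the subscript $0$. For $q\le1/2$ we set $\Phi_0=0$. In both cases $V>0$ throughout $\Phi\ge\Phi_0$, except at the extremal point.

Rescale $t$ and $x$ so that $U'(0)=1$. Regularity then forces
\begin{equation}\label{hor}
r'(0)=J_h,\quad \Phi'(0)=V_h,\quad z'(0)=2Y_h,\quad 2r''(0)=J_h\big[3+p-\mu(2-n)\big]_h ,
\end{equation}
the last formula being used only when $J_h>0$. The free data form the quadrant
\[
\mathcal D=\{(\Phi_h,z_h):\ \Phi_h\ge\Phi_0,\ z_h>0\}.
\]
The first three equations in \eqref{eom} are equivalent to
\begin{gather*}
U=x+\int_0^x(x-\xi)V_\Phi\,d\xi,\qquad r'=\frac1U\int_0^xJ\,d\xi,\\
\Phi=\Phi_h+V_hx+2\int_0^x(x-\xi)r'^2d\xi .
\end{gather*}
The first two expressions are Lipschitz functionals of $(r,\Phi)$, and the final integrations gain a factor of $x$. The system is thus a contraction on a small disc. It has a unique local solution, analytic in $x$ and continuous in the data. The fourth equation holds at $x=0$ and is propagated by the other three. At the extremal point the solution has constant $r$ and $\Phi$ for all $x\ge0$.

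For all other data, $\Phi'\ge V_h>0$ and $U\Phi'$ increases. Hence $U>0$ and $0<E<1$ for $x>0$. Moreover $K(0)=\Phi_h\ge0$, so $K>0$ for $x>0$. In particular,
\begin{equation}\label{Kpos}
z'\le0\quad\Longrightarrow\quad U'>0 .
\end{equation}

\subsection{Undershooting and overshooting}\label{shoot}

Remove the extremal point from $\mathcal D$, and call a solution \emph{global} if $\Phi\to\infty$ along it.

At a first point with $r'\le0$, the third field equation gives $J\le0$. Also $J'=J_rr'+J_\Phi\Phi'<0$ whenever $r'\le0$. So $J$ and $r'$ are negative from then on, and $\Phi<r^2$ stays bounded. Thus \emph{every global solution has $r'>0$ everywhere}.

\paragraph{Undershooting.}
Let $\mathcal A_-$ be the set of data whose solution is not global. Put $v=r'/\Phi'$ and $G=U\Phi'^2$. Then
\begin{equation}\label{Phigauge}
\frac{dr}{d\Phi}=v,\qquad G\frac{dv}{d\Phi}=J-Vv,\qquad \frac{dG}{d\Phi}=V+2Gv^2,\qquad \frac{d\ln\Phi'}{d\Phi}=2v^2 .
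\end{equation}
Here $G$ increases, $V>0$, and $|J|\le ar+q/\sqrt z$. If $z$ is bounded away from zero, Gronwall's inequality bounds $r$ and $v$, and then $G$ and $\Phi'$, on bounded intervals of $\Phi$. The solution then continues. A non-global solution therefore has $\inf z=0$, and $\sigma=q/(r\sqrt z)$ is unbounded along it.

Consider the open region
\[
\mathcal R_-=\{r'>0,\ r''<0,\ \sigma'>0,\ \sigma>1+p/3\}.
\]
Suppose a non-global solution keeps $r'>0$, and choose a point where $\sigma$ is large and increasing. There $E$ is small, $J<0$ and $z'<0$. By \eqref{Kpos}, $Ur''=J-U'r'<0$, so the point lies in $\mathcal R_-$.

Conversely, suppose a global solution enters $\mathcal R_-$. The inequality $\sigma'>0$ means $n<-1$, so the bracket in \eqref{id2} is negative and $r''$ stays negative. Then $r$ and $z$ are concave in $x$, which makes $\ln\sigma$ convex, so $\sigma'$ stays positive. The solution remains in $\mathcal R_-$. Since $z$ is positive, decreasing and concave, $x$ is bounded. The concave function $r$ is then bounded too, which is a contradiction.

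Hence $\mathcal A_-$ consists exactly of the data whose solution meets $\mathcal R_-$ or $\{r'<0\}$. In particular, \emph{$\mathcal A_-$ is open}.

\paragraph{Overshooting.}
Put $Z=\mu\max\{1,2-n\}$ and
\[
\mathcal R_+=\{r'>0,\ z'>0,\ r''>0,\ Z<3+p\}.
\]
When $n\ge0$ and $\ddot z\ge0$,
\begin{gather*}
r\dot\mu=-\sigma\big[1+3E^2+n(1-E^2)\big]\le-\mu,\\
r\dot n=n-2n^2+\frac{r^2\ddot z}{2z}\ge n-2n^2 .
\end{gather*}
So $\mu$ decreases, and for $n\le1$ we have $r\,\frac{d}{dr}[\mu(2-n)]\le2\mu(n^2-1)\le0$. Thus $Z$ cannot increase in $\mathcal R_+$. By \eqref{id2} and \eqref{id1}, the quantities $U^2r''$, $r'$ and $z'$ increase there. A solution that enters $\mathcal R_+$ therefore stays in it. It is global, and it is not a black hole because $z$ increases.

The data of these solutions form an \emph{open set $\mathcal A_+$, disjoint from $\mathcal A_-$}. Let $\mathcal B$ be the remaining data. Every black hole with $S\ge S_0$ belongs to $\mathcal B$, and we now prove the converse.

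\subsection{Behavior at infinity}\label{infty}

Take data in $\mathcal B$ with $r_h\le R_0$. Constants in the estimates for $z$ below depend only on $p$, $q$ and $R_0$. Equations \eqref{id1}, \eqref{id2} and \eqref{hor} give a maximum principle:
\begin{equation}\label{maxp}
\begin{aligned}
\mu(2-n)&\ge3+p&&\text{at a local maximum of $\dot z$, horizon included},\\
\mu(2-n)&\le3+p&&\text{at an interior local minimum of $\dot z$}.
\end{aligned}
\end{equation}

\emph{Step 1: $\dot z$ is bounded above.} At a positive local maximum, \eqref{maxp} gives $n<2$ and $\sigma>3/4$. Hence
\[
\dot z<4rE^2\le4r\sqrt E=4\sqrt{q/\sigma}<5\sqrt q .
\]
At the horizon $\dot z<2r_h$. If $\dot z$ ever exceeded $C_0=\max\{2R_0,5\sqrt q\}$, it would increase from then on. Then $\mu\to0$ and the solution would enter $\mathcal R_+$. So $\dot z\le C_0$ and $z\le R_0^2+C_0r$.

\emph{Step 2: $z\le4q^2/r^2$ at large $r$.} Where $\sigma\le1/2$, the right side of \eqref{id3} is at least $r^2-2z-2-aC_0r$. Choose $R\ge R_0$, with $R^4\ge24q^2$, so that this is positive for $r\ge R$. At points with $r\ge R$ and $\sigma\le1/2$ we then have $\ddot z>2$. We also have $\dot z<0$ there, since otherwise $Z\le2$ and the solution enters $\mathcal R_+$.

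Let $u=z-4q^2/r^2$, so that $u\ge0$ means $\sigma\le1/2$. Where $u>0$ and $r\ge R$, we have $\ddot u\ge1$ and $\dot u<8q^2/r^3$. Thus $\max\{u,0\}$ is convex on $[R,\infty)$ with slope bounded by $8q^2/r^3\to0$, and so it is nonincreasing. If $u(r_1)>0$ for some $r_1>R$, it follows that $R^2>u(R)\ge\frac12(r_1-R)^2$. Hence $\sigma\ge1/2$ for $r\ge3R$.

\emph{Step 3: $\dot z=O(r^{-3})$.} At a local maximum of $|\dot z|$ beyond $3R$, \eqref{maxp} gives $|n|\le2(3+p)$, so $|\dot z|\le Cr^{-3}$. For $r\ge6R$, Step 2 and the mean value theorem give the same bound at one point of $[r/2,r]$ and one point of $[r,2r]$. The bound therefore holds between these points, and in particular at $r$.

\emph{Step 4: the metric.} The first field equation gives
\[
\frac{d}{dr}\ln\frac{\Phi'}{2r}=\frac{\dot z}{r(2r-\dot z)}=O(r^{-5}).
\]
So there is a constant $c>0$ such that
\begin{equation}\label{c}
\Phi'=2cr\big[1+O(r^{-4})\big],\qquad r'=c\big[1+O(r^{-4})\big],
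\end{equation}
with uniform error terms. Integrating $(U\Phi')'=V=2+2pr^2+O(r^{-2})$ now yields
\begin{equation}\label{asym}
c^2U=\frac{pr^2}{3}+1-\frac{2M}{r}+O(r^{-2})
\end{equation}
for a constant $M$, and $f=g^{rr}$ has the same expansion. Together with $E=O(r^{-2})$, this is the standard AdS falloff, with normalized time $t/c$ and mass $M$. Thus \emph{$\mathcal B$ is exactly the set of black holes with $S\ge S_0$}.

\subsection{The throat at strong coupling}\label{throat}

Suppose that a sequence of data in $\mathcal B$ converges to a point where
\begin{equation}\label{thr}
V=J=0,\qquad J_\Phi<0,\qquad 0\le J_r<\tfrac38V_\Phi ,
\end{equation}
and that $V_h\ge C^{-1}J_h^2$ along the sequence. We show that this is impossible. The last inequality in \eqref{thr} says that the perturbation $\delta r\sim x^\nu$ of the throat has $\nu<1/2$, the threshold met in \cite{HKS}.

Choose $\nu\in(0,\frac12)$, constants $k,b>0$, and a small square around the limit point in the $(r,\Phi)$ plane on which
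\[
V_\Phi\ge2k,\qquad J_r\le\nu(\nu+1)k,\qquad J_\Phi\le-b .
\]
Each solution leaves the square at a first value $x=X$. The limiting solution has constant $r$ and $\Phi$, so $X\to\infty$. On $[0,X]$ we have $U\ge x(1+kx)$. The functions $w=Ur'$ and $\bar w=x(1+kx)^\nu$ satisfy
\[
w''\le\frac{\nu(\nu+1)k}{x(1+kx)}\,w-bV_h,\qquad \bar w''\ge\frac{\nu(\nu+1)k}{x(1+kx)}\,\bar w .
\]
Integrate their Wronskian and use $\int_0^x\bar w\ge x\bar w/3$. This gives
\[
(w/\bar w)'\le-\tfrac13bV_h(1+kx)^{-\nu},\qquad (w/\bar w)(0)=J_h .
\]
Hence $r'\le J_h(1+kx)^{\nu-1}$, and $w(X)>0$ requires $J_h\ge C^{-1}V_hX^{1-\nu}$. Combined with $V_h\ge C^{-1}J_h^2$, this gives $J_h=O(X^{\nu-1})$ and $V_h=O(X^{2\nu-2})$.

Because $\nu<1/2$, we have $\Phi'=V_h+2\int r'^2\le V_h+CJ_h^2$. So both $r(X)-r_h$ and $\Phi(X)-\Phi_h$ are $O(X^{2\nu-1})$, which tends to zero. This contradicts the exit from the square.

We apply this in two cases.

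\emph{The case $1/4<q^2\le1/3$.} Since $3\eta-1\le\eta(1+\eta)$, we have $\psi(\eta)\le\sqrt\eta\,(1+\eta)$. Hence $\eta_0(1+\eta_0)^2\ge3$, which forces $\eta_0>6/7$. At the extremal point,
\begin{equation}\label{ratio}
\frac{2J_r}{V_\Phi}=\frac{a(1+3\eta_0)(1-\eta_0)}{\eta_0(p+\eta_0)}\le\frac1{\eta_0^2}+\frac2{\eta_0}-3<\frac{25}{36}<\frac34 ,
\end{equation}
so \eqref{thr} holds. The bound $V_h\ge C^{-1}J_h^2$ follows from Taylor's formula, because $V(\cdot,\Phi_h)\ge0$. Thus \emph{$\mathcal B$ does not accumulate at the extremal point}.

\emph{The case $q=1/2$.} Suppose that data in $\mathcal B$ have $r_h\to0$ and $E_h\to1$. The rescaling $r=r_h\hat r$, $(\Phi,x,U)=r_h^2(\hat\Phi,\hat x,\hat U)$ preserves \eqref{eom}. Near $(\hat r,\hat\Phi)=(1,0)$, the potential converges smoothly to $2-2(1-\hat\Phi/\hat r^2)^{1/2}$, which satisfies \eqref{thr} with $J_r=0$. Also $V_h\ge2pr_h^2$ and $\hat J_h=r_hJ_h\le ar_h^2$. The argument above applies, so \emph{no such sequence exists}.

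\subsection{Existence}\label{exist}

Fix $\Phi_1>\Phi_0$ and consider data with $\Phi_h\le\Phi_1$.

For large $z_h$, set $r=r_h\hat r$ and $\Phi=r_h^2\hat\Phi$. This preserves \eqref{eom} with the potential $V/r_h^2$, which converges smoothly to $2a\hat r^2-2\hat\Phi$. The limiting solution has $\hat r'(0)=a$, $\hat z'(0)=0$ and $\hat r''(0)=a(3+p)/2$. At a small fixed $x>0$ it has $\hat r',\hat z',\hat r''>0$, while $\mu\to0$. So all data with large $z_h$ lie in $\mathcal A_+$.

Next suppose that $z_h\to0$ along a sequence in $\mathcal B$. The inequality $J_h>0$ reads $q(1-E_h^2)<ar_h\sqrt{z_h}$, so $E_h\to1$ and $r_h\to0$. For $q>1/2$ this contradicts $\Phi_h\ge\Phi_0>0$. For $q=1/2$ it was excluded in Section~\ref{throat}. For $q<1/2$, Eq.~\eqref{hor} gives $z'(0)\to4q-2<0$, $n_h\to-\infty$ and $\sigma_h\to\infty$. Then $r''(0)<0$ and the solution starts in $\mathcal R_-$, again a contradiction.

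A thin strip $0<z_h<\delta$ thus misses $\mathcal B$. It is connected and contains data with $J_h<0$, so it lies in $\mathcal A_-$.

Each line $\Phi_h=\mathrm{const}>\Phi_0$ meets the two disjoint open sets $\mathcal A_\pm$, so it must also meet $\mathcal B$. We conclude that \emph{for all $p,q>0$ there is a black hole of every entropy $S>S_0=\pi\Phi_0$}.

Let $\overline{\mathcal B}$ denote $\mathcal B$ together with the extremal point, when the latter exists. The same arguments show that $\overline{\mathcal B}\cap\{\Phi_h\le\Phi_1\}$ is compact.

%--------------------------------------------------------------------------
\section{Conventional Thermodynamic Analysis}\label{sec3}

\subsection{Temperature}

Since $U'(0)=1$ and the normalized time is $t/c$, the Hawking temperature is $T=c/4\pi$. Put $s=d(r^2)/d\Phi=1+z'/\Phi'>0$. Integrating the last equation in \eqref{Phigauge} gives the exact formula
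\begin{equation}\label{T}
4\pi T=\frac{V_h}{2r_h}\exp\int_{\Phi_h}^\infty\frac{s(s-1)}{2r^2}\,d\Phi ,
\end{equation}
where
\begin{equation}\label{Vh}
\frac{V_h}{2r_h}=\frac1{r_h}+pr_h-\frac{q^2}{r_h^3}+\frac1{r_h}\Big(r_hE_h-\frac q{r_h}\Big)^2 .
\end{equation}
As a check, inserting the Coulomb field $z\simeq q^2/r^2$ gives, to first order,
\[
4\pi T\simeq\Big(\frac1{r_h}+pr_h-\frac{q^2}{r_h^3}\Big)\Big(1-\frac{q^2}{4r_h^4}\Big),\qquad S\simeq\pi r_h^2-\frac{\pi q^2}{r_h^2}.
\]
After units are restored, these are the temperature and entropy found in \cite{SR}.

From $E^2=1-\Phi/r^2$ one finds
\[
\frac{s(s-1)}{2r^2}-\frac12\frac{dE^2}{d\Phi}=\frac{(s-1)^2+E^2s}{2r^2}\ge0 .
\]
Hence every black hole in $\mathcal B$ obeys
\begin{equation}\label{Tlow}
4\pi T\ge\frac{V_h}{2r_h}\,e^{-E_h^2/2}\ge e^{-1/2}\max\Big\{0,\ pr_h+\frac{1-2q}{r_h}\Big\}.
\end{equation}
Since $r_h^2>\Phi_h$, it follows that \emph{$T\to\infty$ as $S\to\infty$}.

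The uniform estimate \eqref{c} shows that $T$ is continuous on $\mathcal B$. It also extends continuously, with value zero, to the extremal point. To see this, fix a large radius $\rho$, reached at $x=x_\rho$. There $\dot\Phi\dot z\le2\Phi$, so
\[
K\Phi'=\Phi(V-2f)+f\dot\Phi\dot z\le\Phi V .
\]
Equation \eqref{id4} gives $K\ge2pr_h^2x_\rho$, and therefore $T\le C/x_\rho$. As the data approach the extremal point, continuous dependence gives $x_\rho\to\infty$, and so $T\to0$.

\subsection{The cold end of the family}\label{cold}

\paragraph{Strong coupling.}
Under \eqref{III}, Sections~\ref{throat} and~\ref{exist} show that $\mathcal B\cap\{\Phi_h\le\Phi_1\}$ is itself compact. The temperature is positive and continuous on $\mathcal B$, and it diverges at large entropy. Therefore
\begin{equation}\label{Tmin}
T_{\min}=\min_{\mathcal B}T>0 .
\end{equation}
For $q\le1/2$ this covers every black hole of nonnegative entropy. For $q<1/2$, Eq.~\eqref{Tlow} makes the bound explicit. In the original units,
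\begin{equation}
T_{\min}\ge\sqrt{\frac{2P}{\pi e}\Big(1-\frac{\alpha|Q|}{2}\sqrt{\frac\kappa\epsilon}\,\Big)} .
\end{equation}
For $1/4<q^2\le1/3$ an extremal throat still exists, but any black hole colder than $T_{\min}$ must have less entropy than the throat. No branch of positive heat capacity can then start from it at $T=0$.

\paragraph{Moderate coupling.}
Since $\psi(1/(2+p))=(3-p^2)/(2+p)^{3/2}$, condition \eqref{I} says that $q>1/2$ and $\eta_0\le1/(2+p)$. Equivalently,
\begin{equation}\label{mu0}
\mu_0=a\,\frac{1+\eta_0}{1-\eta_0}\le3+p .
\end{equation}
Consider data on the line $\Phi_h=\Phi_0$. If $E_h<E_0$, then $J_h<0$ and the solution undershoots. If $E_h>E_0$, we use $Y=J=0$ at the extremal point and $J/r=a-q(1-E^2)^2/(\Phi E)$ to write
\begin{gather*}
z'(0)=2q\int_{E_0}^{E_h}(3+\xi^{-2})\,d\xi>0,\\
0<\frac{J_h}{r_h}=\frac q{\Phi_0}\int_{E_0}^{E_h}(1-\xi^2)(3+\xi^{-2})\,d\xi\le\frac{z'(0)}{2r_0^2}.
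\end{gather*}
Thus $n\ge r_0^2/z$ at the horizon. Since $2-n\le1/n$ and $\mu z=qE(1+E^2)<2q$, we get
\[
\mu(2-n)<\frac{2q}{r_0^2}=2E_0\sigma_0\le\mu_0 .
\]
Also $\mu=q(1-E^4)/(\Phi_0E)<\mu_0$ there. So $Z<3+p$, Eq.~\eqref{hor} gives $r''(0)>0$, and the solution starts in $\mathcal R_+$.

The extremal point is therefore the only point of $\overline{\mathcal B}$ with $S=S_0$. By compactness, black hole data converge to it as $S\to S_0$. Hence \emph{under \eqref{I}, $T\to0$ as $S\to S_0$}.

\subsection{Uniqueness and the first law}\label{uniq}

Condition \eqref{II} is $\eta_0\le(1-p)/(5+3p)$, that is, $2\mu_0\le3+p$. It implies \eqref{I}, $\eta_0<1/5$ and $p<1/4$. We assume it for the rest of this section.

First, every black hole in $\mathcal B$ has $U'>0$. At a first zero of $U'$ we would have $\sigma\le1$. By \eqref{Kpos}, $z$ increases and so $\sigma$ decreases as long as $U'\le0$. Then $U''<0$ from that point on, contrary to \eqref{asym}.

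Next, $\dot z\le0$. Otherwise $\dot z$, which tends to zero, has a positive maximum. At that point \eqref{maxp} gives $2\mu>3+p$, and $J=U'r'>0$ because $Ur''=0$. But $\mu$ decreases with $r$ at fixed $\Phi$. So $\mu$ is below its value $a(1+\eta)/(1-\eta)\le\mu_0$ on the curve \eqref{valley}, a contradiction. Thus
\begin{equation}\label{s}
0<s\le1,\qquad 4\pi T\le\frac{V_h}{2r_h}.
\end{equation}

We now compare two black holes at equal $\Phi$, using an analogue of the Weierstrass excess function. Put $y=r^2$ and $\Pi=Gs/y$, and regard $V$ as a function of $(y,\Phi)$. It is strictly convex in $y$ for $\Phi>0$, because $V_y=2a-2q(1-E^2)^2/(\Phi E)$ increases with $E$. Equations \eqref{Phigauge} become
\[
\frac{dy}{d\Phi}=s,\qquad \frac{dG}{d\Phi}=V+\frac{Gs^2}{2y},\qquad \frac{d\Pi}{d\Phi}=V_y+\frac{\Pi s(s-1)}{2y}.
\]
Label the two solutions by $1$ and $2$, and define $D=G_2-G_1-\Pi_1(y_2-y_1)$ and $\chi=y_2/y_1$. Differentiating $D$ and substituting $G_2=D+G_1(1-s_1+s_1\chi)$ gives
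\begin{equation}\label{excess}
\begin{aligned}
\frac{dD}{d\Phi}-\frac{s_2^2}{2y_2}D={}&V(y_2)-V(y_1)-V_y(y_1)(y_2-y_1)\\
&+\frac{G_1}{2y_1}\Big[(1-s_1)\frac{(s_2-\chi s_1)^2}{\chi}+s_1(s_2-s_1)^2\Big].
\end{aligned}
\end{equation}
By convexity and \eqref{s}, the right side is nonnegative, and it is positive wherever $y_1\ne y_2$. Since $d\ln\Phi_2'/d\Phi=s_2^2/(2y_2)$, the ratio $D/\Phi_2'$ is nondecreasing.

At infinity, \eqref{c} and \eqref{asym} give
\[
G=\tfrac43p\Phi^2+4\Phi-8M\sqrt\Phi+O(1),\qquad \Pi_1(y_2-y_1)=O(1),\qquad \Phi_2'\sim8\pi T_2\sqrt\Phi .
\]
Therefore
\begin{equation}\label{comp}
M_1-M_2\ge\pi T_2\,\frac{D}{\Phi_2'}\bigg|_{\Phi=\max(\Phi_{h1},\Phi_{h2})},
\end{equation}
with strict inequality unless $y_1\equiv y_2$.

If the entropies agree, the right side vanishes. Exchanging the labels then gives $M_1=M_2$ and $y_1\equiv y_2$. So \emph{the black hole of each entropy is unique}. By compactness, $\overline{\mathcal B}$ is the graph of a continuous function $z_h=\zeta(S)$.

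Near a horizon, $G\simeq V_h(\Phi-\Phi_h)$ and $\Phi'\simeq V_h$. For nearby entropies, in either order, \eqref{comp} thus reads
\[
M_1-M_2\ge T_2(S_1-S_2)+o(|S_1-S_2|).
\]
Exchanging the labels gives the reverse inequality. Hence $M(S)$ is continuously differentiable and, at fixed $Q$ and $P$,
\begin{equation}\label{first}
dM=T\,dS .
\end{equation}

\subsection{Three branches}\label{three}

By \eqref{s} we have $Y_h\le0$. The function $Y$ increases with both $\Phi$ and $E$ and vanishes at the extremal point, so $E_h^2<\eta_0<1/5$. Equation \eqref{Vh} at the extremal point gives $r_0<q$. Suppose $pq^2\le1/24$. As $S$ grows, the continuous function $r_h(S)$ then passes first through $\sqrt3\,q$ and later through $p^{-1/2}$.

At $r_h=\sqrt3\,q$, Eqs.~\eqref{Vh} and \eqref{Tlow} bound $T$ from below. At $r_h=p^{-1/2}$, the inequality $Y_h\le0$ reads $\sigma(1-3E^2)\ge1-E^2-p$, so $\sigma_h>1/2$. Then $V_h=4+2z_h(1-2\sigma_h)<4$, and \eqref{s} gives $4\pi T<2\sqrt p$.

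Since $T$ runs continuously from $0$ to $\infty$, \emph{at least three black holes have temperature $1/\tau$ whenever}
\begin{equation}\label{window}
2\sqrt p<\frac{4\pi}{\tau}<e^{-\eta_0/2}\,\frac{2+9pq^2}{3\sqrt3\,q}.
\end{equation}
The ratio of the upper end to the lower end is at least $\frac{19\sqrt2}{24}e^{-1/10}>1$, so the window is not empty. The condition $pq^2\le1/24$ allows pressures up to half the RN-AdS critical pressure \cite{KM}.

%--------------------------------------------------------------------------
\section{Topological Formalism for Phase Transitions}\label{sec4}

For a family labeled by its entropy, the construction of \cite{WLM1,WLM2} starts from the off-shell free energy $\mathcal F=M-S/\tau$ and an auxiliary angle $\Theta\in(0,\pi)$. It uses the vector field
\begin{equation}\label{phi0}
\phi=\big(\partial_S\mathcal F,\ -\cot\Theta\csc\Theta\big).
\end{equation}
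By the first law, its first component is $T-1/\tau$. The topological number $W$ is the winding number of $\phi$ around the boundary of the domain.

We have proved uniqueness only under \eqref{II}, so we need a form of this definition that does not assume it. The shooting parameter $z_h$ can take the place of $\Theta$. Let $\Delta$ be the distance to $\overline{\mathcal B}$ in $\mathcal D$, counted positive on $\mathcal A_+$ and negative on $\mathcal A_-$. Extend $T$ continuously from the closed set $\overline{\mathcal B}$ to $\mathcal D$, and define
\begin{equation}\label{phi}
\phi=\big(T-1/\tau,\ \Delta\big).
\end{equation}
The zeros of this continuous field are exactly the black holes of temperature $1/\tau$, and they form a compact set. Provided none has $S=S_0$, we define $W(\tau)$ as the winding number around a large rectangle whose left side lies on $S=S_0$. Linear interpolation between two extensions of $T$ does not move any zero, so $W$ is independent of the extension.

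Under \eqref{II}, the sign of $\Delta$ is that of $z_h-\zeta(S)$. With $\Theta=2\arctan(z_h/\zeta)$ and Eq.~\eqref{first}, the fields \eqref{phi0} and \eqref{phi} are homotopic with the same zeros. The two definitions then agree.

\subsection{Topological phase structure at finite coupling}

By Section~\ref{exist}, $\Delta$ is negative on the bottom of the rectangle and positive on the top. On the vertical sides, $\Delta$ vanishes only on $\overline{\mathcal B}$. At those points on the right side, $T-1/\tau>0$ by \eqref{Tlow}. Suppose that $T-1/\tau$ has a constant sign $\varsigma$ at those points on the left side.

We can then deform the first component of $\phi$ linearly into an affine function of $S$, equal to $\varsigma$ on the left and $+1$ on the right. No zero appears on the boundary during the deformation. Hence
\begin{equation}\label{W}
W=\tfrac12(1-\varsigma).
\end{equation}
This has three consequences.
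\begin{itemize}
\item \textbf{Any coupling.} The temperature is bounded on the compact set $\overline{\mathcal B}\cap\{S=S_0\}$. At high temperature, $\varsigma=-1$ and $W=+1$.
\item \textbf{Condition \eqref{I}.} That set consists of the extremal point alone, so $W=+1$ for every $\tau$. In particular, a black hole exists at every temperature. We also have $\beta\to\infty$ as $S\to S_0$ and $\beta\to0$ as $S\to\infty$, which are the limits defining $W^{1+}$.
\item \textbf{Condition \eqref{III}.} For $1/\tau<T_{\min}$ the field has no zeros, so $W=0$. The inverse temperature is bounded and $W$ depends on $\tau$, so the class is not $W^{1+}$.
\end{itemize}
The absence of cold states in the last case is the feature shared by the classes $W^{0-\leftrightarrow1+}$ and $\overline W^{1+}$ of \cite{WLWM}. These two differ in the stability of the innermost branch, which we do not determine. Table~\ref{tab} collects the results.

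\begin{table}[ht]
\centering
\caption{Black holes with $S\ge S_0$ at finite coupling. The ranges in the first two rows are the limits as $P\to0$. Those in the last two rows hold for every $P>0$.}\label{tab}
\begin{tabular}{|c|c|l|c|}
\hline
Condition & $\epsilon/(\kappa\alpha^2Q^2)$ & Family & $W$ at low, high $T$\\
\hline
\eqref{II} & $<9/500$ & unique, reaches $T=0$ & $+1,\ +1$\\
\eqref{I} & $<9/128$ & reaches $T=0$ & $+1,\ +1$\\
\eqref{III} & $\ge3/16$ & $T\ge T_{\min}>0$ & $0,\ +1$\\
$q\le1/2$ & $\ge1/4$ & also no extremal throat & $0,\ +1$\\
\hline
\end{tabular}
\end{table}

Under \eqref{II} and \eqref{window}, the two points used in Section~\ref{three} divide the entropy axis into three intervals. Across them $T-1/\tau$ changes sign upward, downward and upward. They therefore carry the winding numbers $+1$, $-1$ and $+1$.

The examples of \cite{SR} have $\kappa=\alpha=1$ and $\epsilon=0.001$, with $(Q,P,\tau)=(0.5,0.02,8)$ and $(0.8,0.01,12)$. They give $(q^2,p)\approx(15.6,0.002)$ and $(40,0.001)$. Both satisfy \eqref{II}, $pq^2<1/24$ and $\eta_0<0.07$. In the original units, the windows \eqref{window} contain the intervals $(1.42,1.69)$ and $(1.01,1.09)$, while $4\pi/\tau\approx1.57$ and $1.05$. The pattern $(+1,-1,+1)$ reported there is thus a property of the full theory.

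For $Q=0.5$ and $P=0.02$, condition \eqref{I} still holds at $\epsilon=0.016$, and \eqref{III} holds from $\epsilon=3/64$ on. At the latter value, the expansion parameter $\epsilon/\ell^2$ of \cite{SR}, with $\ell$ the AdS radius, is below $0.008$. Smallness of that parameter is therefore not enough to preserve the class. The coupling must also be small compared with $Q^2$.

%--------------------------------------------------------------------------
\section{Conclusions}\label{sec5}

We have constructed the charged AdS black holes of the theory \eqref{action} for every positive coupling, with no expansion in $\epsilon$. The first-order assignment to $W^{1+}$ holds for the full solutions in an explicit finite range. In part of that range we also proved uniqueness, the first law and the three-branch structure. For $\epsilon\ge3\kappa\alpha^2Q^2/16$ the family has a minimum temperature and its topological number depends on the temperature. Strong coupling therefore does change the class, which answers the question raised in \cite{SR}.

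Several points remain open. We have not located the change of class between \eqref{I} and \eqref{III}; at low pressure our two bounds on $\epsilon$ differ by a factor of $8/3$. We have not proved uniqueness outside \eqref{II}, and we have not treated negative $\epsilon$ or solutions with $S<S_0$. Finally, we have taken \eqref{action} as a classical theory in its own right. Its equations are of higher order, and we make no claim about dynamical stability. If it is read as a truncated effective action, further operators will matter in the strong-coupling regime.

\end{document}
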